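\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\St}{\operatorname{St}}
\newcommand{\xyFact}{\operatorname{xyFact}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title[Schubert polynomials and evil-avoiding states]
{Schubert polynomials and evil-avoiding states of the TASEP: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schubert polynomials, TASEP, evil-avoiding permutations}

\begin{document}

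\begin{abstract}
Place particles of weights $1,\dots,n$ on a ring of $n$ sites, and let a
particle $i$ trade places with a heavier right neighbor $j$ at rate
$x_i-y_{n+1-j}$. Kim and Williams showed that if a state begins with $1$ and
avoids the patterns $2413$, $3214$, $4132$ and $4213$, then its steady state
probability is an explicit product of linear forms and double Schubert
polynomials. In this paper we give a short, self-contained proof of their
theorem. The four patterns guarantee that the ring can be cut into an arc of
light particles and an arc of heavy particles. The steady state probability
factors along such a cut, and repeated cutting leaves only inverse Grassmannian
states, each of which contributes one Jacobi--Trudi determinant.
\end{abstract}

\maketitle

\section{Introduction}

Exclusion processes are Markov chains in which particles move on a lattice
without ever sharing a site. Their stationary distributions are often governed
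by polynomials from algebraic combinatorics. For the \emph{inhomogeneous totally
asymmetric simple exclusion process} (TASEP) on a ring, the relevant family is
that of Schubert polynomials. The purpose of this paper is to give a simple
proof of the product formula of Kim and Williams \cite{KW1,KW2} for this model.

\begin{Def}
Fix $n\ge 3$. The states of the \emph{inhomogeneous TASEP} are the permutations
$w=w_1\cdots w_n\in S_n$, with positions read modulo $n$. If $w_i=a<b=w_{i+1}$,
then these two letters are exchanged at rate
\[
r_{a,b}=x_a-\nu_b,\qquad\text{where }\nu_b:=y_{n+1-b}.
\]
There are no other transitions.
\end{Def}

The chain is irreducible when the rates are positive, so its balance equations
have a unique solution up to scaling. We let $(\psi_w)$ be the solution with
\[
\psi_{\id}=\prod_{a<b}(x_a-\nu_b)^{b-a-1},\qquad \id=12\cdots n .
\]
It is invariant under cyclic shifts of $w$.

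For $y=0$, Lam and Williams \cite{LW} conjectured that each $\psi_w$ is a
monomial times a positive sum of Schubert polynomials. A multiline queue formula
in that case was proposed by Ayyer and Linusson \cite{AL} and proved by Arita
and Mallick \cite{AM}. Cantini \cite{C} added the parameters $y$, deformed the
$\psi_w$ by spectral parameters, and found product formulas for $n$ of the
states. Kim and Williams extended these formulas to an exponentially large class
of states. We need some definitions to state their result.

\begin{Def}\label{def:Psi}
A permutation is \emph{evil-avoiding} if it contains none of the patterns
$2413$, $3214$, $4132$, $4213$. A letter $a$ is a \emph{recoil} of $w$ if $a+1$
lies to its left. We write $\St(n,k)$ for the set of evil-avoiding $w\in S_n$
with $w_1=1$ and exactly $k$ recoils. If these are $a_1<\dots<a_k$, and $a_0=0$,
we define partitions $\Psi(w)=(\lambda^1,\dots,\lambda^k)$ by
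\[
\lambda^i_j=
\begin{cases}
n-a_i & \text{if } 1\le j\le a_{i-1},\\
\#\{\text{letters greater than $a_i$ to the right of $j$}\} & \text{if } a_{i-1}<j\le a_i .
\end{cases}
\]
\end{Def}

In \cite{KW1} the second line is written $n-a_i-c_j$, where $c$ is the Lehmer
code of $w^{-1}$. This is the same number: $c_j$ counts the larger letters to
the left of $j$, and $j,j+1,\dots,a_i$ occur in increasing order.

\begin{Def}\label{def:g}
Let $\lambda$ be a partition inside an $a\times(n-a)$ rectangle. Start with $n$
empty slots. For $j=1,2,\dots$, write $\lambda_j$ in the rightmost empty slot
among the first $n-\lambda_j$, and fill any remaining slots with zeros. The
resulting vector is $g_n(\lambda)$, and $\Sym_{g_n(\lambda)}$ is the double
Schubert polynomial of the permutation with this Lehmer code.
\end{Def}

\begin{Def}
We write $a\to b\to c$ if one meets $b$ before $c$ when reading $w$ cyclically
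from $a$. Set
\[
\xyFact(w)=\prod_{i=1}^{n-2}\ \prod_{\substack{l>i+1\\ i\to i+1\to l}}
(x_1-\nu_l)(x_2-\nu_l)\cdots(x_i-\nu_l).
\]
\end{Def}

\begin{Th}[{\cite[Theorem 3.1]{KW1}, \cite[Theorem 1.11]{KW2}}]\label{thm:main}
If $w\in\St(n,k)$ and $\Psi(w)=(\lambda^1,\dots,\lambda^k)$, then
\[
\psi_w=\xyFact(w)\prod_{i=1}^k\Sym_{g_n(\lambda^i)} .
\]
\end{Th}

\begin{Cor}[\cite{KW1,KW2}]\label{cor:main}
If moreover $y=0$, then
\[
\psi_w=\x^{\mu}\prod_{i=1}^k s_{\lambda^i}(X_{n-\lambda^i_1},X_{n-\lambda^i_2},\dots),
\qquad
\mu=\Big(\tbinom{n-1}{2},\tbinom{n-2}{2},\dots,\tbinom22\Big)-\sum_{i=1}^k\lambda^i .
\]
Here the $i$th factor is the generating function of semistandard tableaux of
shape $\lambda^i$ whose entries in row $j$ are at most $n-\lambda^i_j$, and it
equals $\Sym_{g_n(\lambda^i)}$.
\end{Cor}

The proof in \cite{KW2} starts from Cantini's results, develops a bijection
between $\St(n,k)$ and certain sequences of partitions, and introduces
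\emph{$\mathbf z$-Schubert polynomials}. It then establishes a deformed product
formula, which keeps track of the spectral parameters in all $k$ factors at
once. Our main observation is that the factors can be treated one at a time. We
show that an evil-avoiding state always admits a cut along which $\psi_w$
factors, and that the cut splits off exactly the first partition $\lambda^1$.
This reduces the theorem to $k=1$, where each exchange of two particles changes
one row of a determinant.

\begin{Rem}
Several ingredients come from earlier work, although we prove all of them here.
The factorization along a cut (Corollary~\ref{cor:product}) is due to Aas and
Sj\"ostrand \cite{AS} for $y=0$, and to Cantini \cite{C} in general. The
exchange equations and their braid relation, the product form of their solution
at $\id$ and at $n\cdots21$, and the telescoping proof of stationarity are also
Cantini's; his method goes back to Di Francesco and Zinn-Justin \cite{DZ}.
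Cantini obtains his solution as an eigenvector of commuting scattering matrices,
and evaluates it at $n\cdots 21$ by recursions in $n$. We instead \emph{define}
the component at $n\cdots21$ to be a product, and check cyclic symmetry with one
partial fraction identity. The determinant in Proposition~\ref{prop:schubert} is
a case of the classical formula for vexillary permutations; see \cite{W} and
\cite[Section 2.6]{M}.

The recent preprint \cite{SP} proves a Schubert positivity theorem for this
model. We have had access only to parts of it, and these quote
Theorem~\ref{thm:main} from \cite{KW2}. We make no use of its results.
\end{Rem}

Section~\ref{sec:background} contains the background on Schubert polynomials,
and Section~\ref{sec:evil} constructs the cut. In Section~\ref{sec:deformed} we
build the deformed probabilities and deduce the factorization.
Section~\ref{sec:det} treats the case of one recoil, and Section~\ref{sec:proof}
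completes the proof.

\section{Background on divided differences and Schubert polynomials}
\label{sec:background}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
$\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. These operators satisfy
$\partial_i^2=0$ and the braid relations. The image of $\partial_i$ is
$s_i$-invariant, and $\partial_i$ commutes with multiplication by
$s_i$-invariants. We write $ws_i$ for $w$ with the letters in positions $i$ and
$i+1$ exchanged, and $w_0=n\cdots21$.

\begin{Def}
The \emph{double Schubert polynomials} are determined by
$\Sym_{w_0}=\prod_{i+j\le n}(x_j-y_i)$ and by $\Sym_{ws_i}=\partial_i\Sym_w$
whenever $w_i>w_{i+1}$. The $i$th entry of the \emph{Lehmer code} of $w$ is the
number of letters smaller than $w_i$ to its right.
\end{Def}

Let $h_s$ be the complete homogeneous symmetric polynomial, with $h_s=0$ for
$s<0$. More generally, let $h_s(X_p-Y_q)$ be the coefficient of $u^s$ in
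$\prod_{i\le q}(1-y_iu)\big/\prod_{i\le p}(1-x_iu)$. For a polynomial or power
series $f=\sum_s c_su^s$, \emph{Newton's divided difference} is
\[
f[u_1,\dots,u_p]=\sum_s c_s\,h_{s-p+1}(u_1,\dots,u_p).
\]
It is symmetric in its arguments, its constant term is $c_{p-1}$, and
$f[u_1]=f(u_1)$. With the convention $f[\ ]=0$, the usual recurrences for $h_s$
give
\begin{align}
f[u_1,\dots,u_p]&=\frac{f[u_1,u_3,\dots,u_p]-f[u_2,u_3,\dots,u_p]}{u_1-u_2}
\qquad(p\ge2),\label{eq:newton}\\
(uf)[u_1,\dots,u_p]&=u_1\,f[u_1,\dots,u_p]+f[u_2,\dots,u_p].\label{eq:leibniz}
\end{align}

\begin{Lemma}\label{lem:det}
Let $d_1\le\dots\le d_r$ with $d_j\ge j$, and put
$\delta_j=\partial_{d_j-1}\cdots\partial_{j+1}\partial_j$, which is the identity
if $d_j=j$. For any power series $f_1,\dots,f_r$ in one variable,
\[
\delta_1\cdots\delta_r\big(f_1(x_1)\cdots f_r(x_r)\big)
=\det\big((u^{m-1}f_j)[x_1,\dots,x_{d_j}]\big)_{1\le j,m\le r}.
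\]
\end{Lemma}

\begin{proof}
Let $N$ be the matrix on the right with its first row replaced by
$(x_1^{m-1}f_1(x_1))_m$. For $m=r,\dots,2$, subtract $x_1$ times column $m-1$
from column $m$. By \eqref{eq:leibniz} and induction on $r$,
\[
\det N=f_1(x_1)\det\big((u^{m-2}f_j)[x_2,\dots,x_{d_j}]\big)_{2\le j,m\le r}
=\delta_2\cdots\delta_r\big(f_1(x_1)\cdots f_r(x_r)\big).
\]
Rows $2,\dots,r$ of $N$ are symmetric in $x_1,\dots,x_{d_1}$, so $\delta_1$ acts
on the first row only. By \eqref{eq:newton} it sends $f(x_1)$ to
$f[x_1,\dots,x_{d_1}]$.
\end{proof}

\begin{Prop}\label{prop:schubert}
For $\lambda$ inside an $a\times(n-a)$ rectangle,
\[
\Sym_{g_n(\lambda)}=\det\big(h_{\lambda_j-j+m}(X_{n-\lambda_j}-Y_{n-j})\big)_{1\le j,m\le a}.
\]
\end{Prop}

\begin{proof}
Pad $\lambda$ with zeros to length $n$ and put $d_j=n-\lambda_j\ge j$. Start
from $w_0$, and for $j=n,n-1,\dots,1$ slide the letter $n+1-j$ to the right from
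position $j$ to position $d_j$. It passes only smaller letters, so the resulting
permutation $\sigma$ has $\Sym_\sigma=\delta_1\cdots\delta_n\Sym_{w_0}$.

In $\sigma$, the letter $n+1-j$ has exactly $\lambda_j$ smaller letters to its
right. By induction on $j$, all larger letters lie in the first $d_j$ positions,
and $n+1-j$ takes the rightmost of these positions that they leave free. So the
code of $\sigma$ is $g_n(\lambda)$.

Now apply Lemma~\ref{lem:det} with $f_j=\prod_{i\le n-j}(u-y_i)$. Expanding
$f_j$ shows that the $(j,m)$ entry is $h_{\lambda_j-j+m}(X_{d_j}-Y_{n-j})$. For
$j>a$ this is $0$ if $m<j$ and $1$ if $m=j$, so only the upper left $a\times a$
minor remains.
\end{proof}

\section{Cutting evil-avoiding permutations}\label{sec:evil}

\begin{Def}\label{def:shuffle}
Fix $1\le a<n$. Call the letters $1,\dots,a$ \emph{small} and the others
\emph{large}. An \emph{$a$-shuffle} is a permutation in which the small letters
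increase from left to right, and so do the large ones. Its \emph{shape} is the
partition $\lambda$ in which $\lambda_j$ counts the large letters to the right
of the small letter $j$. We put
\[
B_\lambda=\prod_{j}\prod_{c=1}^{\lambda_j}(x_j-y_c).
\]
\end{Def}

The $a$-shuffle of empty shape is $(a+1)\cdots n\,1\cdots a$, a cyclic shift of
$\id$. Every $a$-shuffle is reached from it by adding boxes to the shape. Adding
a box to row $j$ replaces two adjacent letters $b\,j$ by $j\,b$, where
$b=n-\lambda_j$, and it multiplies $B_\lambda$ by $x_j-y_{\lambda_j+1}=r_{j,b}$.

The next lemma is the only place where pattern avoidance is used.

\begin{Lemma}\label{lem:cut}
Let $w\in\St(n,k)$ with $k\ge1$, recoils $a_1<\dots<a_k$, and
$\Psi(w)=(\lambda^1,\dots,\lambda^k)$. Then $w$ is a concatenation $UHV$, where
$H$ is an arrangement of $m+1,\dots,n$ for some $1\le m<n$, such that:
\begin{enumerate}
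\item $w'=U\,(m+1)\cdots n\,V$ is an $a_1$-shuffle of shape $\lambda^1$, and $w'\ne\id$;
\item $w''=1\cdots m\,H$ lies in $\St(n,k-1)$, and $\Psi(w'')=(\lambda^2,\dots,\lambda^k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $a=a_1$, so that the small letters $1,\dots,a$ increase in $w$. Let $V$ be
the longest suffix of $w$ consisting of small letters, and let $H$ be the
maximal block of large letters just before $V$. Then $H$ is nonempty. Since
$w_1=1$, the remaining prefix $U$ is nonempty, and it ends with a small
letter $j$.

Suppose that a large letter $b$ of $U$ exceeds a letter $e$ of $H$. If $V$ is
nonempty, it ends with $a$, and $b,j,e,a$ is a $4132$ pattern. If $V$ is empty,
then $j=a$. As $a$ is a recoil, $a+1$ lies in $U$, so $a+1<e<b$. Then either
$a+1,b,a,e$ is a $2413$ pattern or $b,a+1,a,e$ is a $4213$ pattern. Hence $H$
consists of the letters $m+1,\dots,n$ for some $m\ge a$. The large letters
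$a+1,\dots,m$ of $U$ increase, since an inversion among them, followed by $j$
and a letter of $H$, would be a $3214$ pattern.

It follows that $w'$ is an $a$-shuffle with the small letters in the same
positions as in $w$. Its shape is therefore $\lambda^1$, and some large letter
precedes $a$. This proves (1).

None of the four patterns begins with $1$. So an occurrence in $w''$ would lie
in $H$, and $w''$ is evil-avoiding. The only recoil of $w$ that is at most $m$
is $a$, so the recoils of $w''$ are $a_2,\dots,a_k$. Finally, let $i\ge 2$ and
compare the partitions attached to $a_i$ in $w$ and in $w''$. In a row $l\le m$
both have the entry $n-a_i$, because $1,\dots,m$ precede $H$ in $w''$, and
$a+1,\dots,m$ precede $H$ in $w$. In a row $l>m$ both entries are read from $H$
by the same rule. This proves (2).
\end{proof}

\begin{Ex}
For $w=142653$ we have $U=142$, $H=65$ and $V=3$. Thus $w'=142563$ is the
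$3$-shuffle of shape $(3,2)$, and $w''=123465$ is the $5$-shuffle of shape
$(1,1,1,1)$. For $y=0$, Corollary~\ref{cor:main} reads
$\psi_w=x_1^6x_2^3x_3^2\,\Sym_{126534}\,\Sym_{134562}$.
\end{Ex}

From now on, for $1\le m<n$, we let $L$ denote an arrangement of $1,\dots,m$ and
$H$ an arrangement of $m+1,\dots,n$. The increasing ones are $L_0$ and $H_0$.

\begin{Lemma}\label{lem:xy}
The function $\xyFact$ is invariant under cyclic shifts, and:
\begin{enumerate}
\item $\xyFact(\id)=\psi_{\id}$;
\item $\xyFact(w)=\psi_{\id}/B_\lambda$ if $w\neq\id$ is an $a$-shuffle of shape $\lambda$;
\item $\xyFact(HL)\,\xyFact(\id)=\xyFact(HL_0)\,\xyFact(H_0L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cyclic invariance is clear. In $\xyFact(\id)$, the form $x_\alpha-\nu_l$ occurs
once for each $i$ with $\alpha\le i\le l-2$, which gives (1).

For (2), add the boxes of $\lambda$ one at a time. Since $w\ne\id$, the letter
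$a$ never passes $a+1$. So each step replaces $b\,j$ by $j\,b$ with $b>j+1$. It
destroys the relation $j\to j+1\to b$, creates $j-1\to j\to b$ if $j>1$, and
affects no other triple in the definition of $\xyFact$. Hence it divides
$\xyFact$ by $x_j-\nu_b=r_{j,b}$.

For (3), the cyclic order of three letters in $HL$ depends only on $H$ if at
least two of them lie in $H$, and only on $L$ otherwise. So $\xyFact(HL)$ is a
function of $H$ times a function of $L$, and $H_0L_0$ is a cyclic shift of $\id$.
\end{proof}

\section{Deformed steady state probabilities}\label{sec:deformed}

Let $K=\mathbb Q(x_1,\dots,x_n,y_1,\dots,y_n)$. We work in $K[[t_1,\dots,t_n]]$,
where the $t_i$ play the role of the reciprocals of Cantini's spectral
parameters. From here on, ``symmetric'' refers to the $t$-variables. For
$\xi\in K$ and $a<b$, define
\[
\lin{\xi}_i=1-\xi t_i,\qquad
D_if=\frac{f-f|_{t_i\leftrightarrow t_{i+1}}}{t_{i+1}-t_i},\qquad
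\pi_i^{a,b}=\frac{\lin{x_a}_{i+1}\lin{\nu_b}_i}{r_{a,b}}\,D_i .
\]
Thus $-D_i$ is the usual divided difference in $t_i,t_{i+1}$.

\begin{Def}
For $1\le c,i\le n$, let
\begin{equation}\label{eq:Q}
Q_{c,i}
=\sum_{\alpha\le c}
\frac{\prod_{h\ne i}\lin{x_\alpha}_h}
{\prod\limits_{\alpha'\le c,\ \alpha'\ne\alpha}(x_{\alpha'}-x_\alpha)\prod\limits_{\beta\ge c}(x_\alpha-\nu_\beta)}
=\sum_{\beta\ge c}
\frac{\prod_{h\ne i}\lin{\nu_\beta}_h}
{\prod\limits_{\alpha\le c}(x_\alpha-\nu_\beta)\prod\limits_{\beta'\ge c,\ \beta'\ne\beta}(\nu_\beta-\nu_{\beta'})}.
\end{equation}
\end{Def}

The two sums are equal because the rational function
\[
\frac{\prod_{h\ne i}(1-ut_h)}{\prod_{\alpha\le c}(x_\alpha-u)\prod_{\beta\ge c}(u-\nu_\beta)}
\]
is $O(u^{-2})$ at infinity, so that its residues add up to zero. Note that
$Q_{c,i}$ is a symmetric polynomial in the variables other than $t_i$. Its
constant term is nonzero, since exactly one term of the first sum has a pole
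along $x_c=\nu_c$.

\begin{Prop}\label{prop:exist}
There is a unique family $(\Phi_w)_{w\in S_n}$ with
$\Phi_{w_0}=Q_{n,1}Q_{n-1,2}\cdots Q_{1,n}$ that satisfies, for $1\le i<n$, the
\emph{exchange equations}
\begin{equation}\label{eq:exchange}
\Phi_w=\pi_i^{a,b}\,\Phi_{ws_i}\qquad\text{whenever } w_i=a<b=w_{i+1}.
\end{equation}
\end{Prop}

\begin{proof}
Each reduced word for $w_0w$ gives a way to compute $\Phi_w$ from $\Phi_{w_0}$,
and any two such words are related by commutations and braid moves. Operators
acting on disjoint pairs of variables commute. It remains to compare the two
ways of sorting three adjacent letters $c>b>a$, say in positions $1,2,3$. Put
$E=\lin{x_a}_2\lin{x_a}_3\lin{\nu_c}_1\lin{\nu_c}_2/(r_{a,b}r_{a,c}r_{b,c})$.
Moving symmetric factors to the left gives
\[
\pi_1^{a,b}\pi_2^{a,c}\pi_1^{b,c}=E\,\lin{\nu_b}_1\,D_1D_2\lin{x_b}_2D_1,
\qquad
\pi_2^{b,c}\pi_1^{a,c}\pi_2^{a,b}=E\,\lin{x_b}_3\,D_2D_1\lin{\nu_b}_2D_2 .
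\]
We have the operator identities $D_2\lin{\xi}_2=\lin{\xi}_3D_2+\xi$ and
$D_1\lin{\xi}_2=\lin{\xi}_1D_1-\xi$. Since $D_i^2=0$ and $D_1D_2D_1=D_2D_1D_2$,
both products equal $E\,\lin{\nu_b}_1\lin{x_b}_3\,D_1D_2D_1$.
\end{proof}

The following lemma describes one particle passing a decreasing sequence of
lighter ones. For convenience we index its variables from $0$.

\begin{Lemma}\label{lem:pass}
Let $\xi\in K$. For $1\le a\le m$, let $f_a(u)$ be a $K$-linear combination of
the series $1/(1-x_\alpha u)$ with $\alpha\le a$. Then
\[
\lin{x_1}_mD_{m-1}\cdots\lin{x_{m-1}}_2D_1\,\lin{x_m}_1D_0\;
\frac{f_m(t_1)\cdots f_1(t_m)}{\lin{\xi}_0}
=\frac{\prod_{a=1}^m(x_a-\xi)}{\prod_{h=0}^m\lin{\xi}_h}\;f_m(t_0)\cdots f_1(t_{m-1}).
\]
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By linearity we may take
$f_m=1/(1-x_\alpha u)$ with $\alpha\le m$. Then
\[
\lin{x_m}_1D_0\,\frac{1}{\lin{\xi}_0\lin{x_\alpha}_1}
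=\frac{(x_\alpha-\xi)\lin{x_m}_1}{\lin{\xi}_0\lin{x_\alpha}_0\lin{\xi}_1\lin{x_\alpha}_1}
=\frac{f_m(t_0)}{\lin{\xi}_0}
\left(\frac{x_m-\xi}{\lin{\xi}_1}+\frac{x_\alpha-x_m}{\lin{x_\alpha}_1}\right).
\]
The remaining operators do not involve $t_0$, so the inductive hypothesis applies
to both terms. The first gives the asserted formula. The second gives a multiple
of $(x_\alpha-x_m)\prod_{a<m}(x_a-x_\alpha)=0$.
\end{proof}

\begin{Prop}\label{prop:cyclic}
For all $w$, we have
$\Phi_{w_1\cdots w_n}(t_1,\dots,t_n)=\Phi_{w_nw_1\cdots w_{n-1}}(t_n,t_1,\dots,t_{n-1})$.
\end{Prop}

\begin{proof}
As families indexed by $w$, both sides satisfy \eqref{eq:exchange} for
$i\le n-2$. So we may assume $w_1>\dots>w_{n-1}$. Put $c=w_n$, and let $(b)$
denote the position of the letter $b$. We claim that
\begin{equation}\label{eq:star}
\Phi_w=\frac{1}{x_c-\nu_c}\ \prod_{a<c}\frac{\lin{\nu_c}_{(a)}}{x_a-\nu_c}\
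\prod_{b>c}\frac{\lin{x_c}_{(b)}}{x_c-\nu_b}\ \prod_{b\ne c}Q_{b,(b)} .
\end{equation}

Indeed, $w$ arises from $w_0$ by moving $c$ to the right past $c-1,\dots,1$. So
$\Phi_w=\pi_{n-1}^{1,c}\cdots\pi_{n+1-c}^{c-1,c}\Phi_{w_0}$. The factors
$\lin{\nu_c}_h/r_{a,c}$ of these operators can be moved to the far left, where
they form the first product in \eqref{eq:star}. What remains is the operator of
Lemma~\ref{lem:pass} with $m=c-1$, in the variables $t_{n+1-c},\dots,t_n$. It
commutes with the factors $Q_{b,n+1-b}$ for $b>c$. For the other factors, write
the first sum in \eqref{eq:Q} as
\[
Q_{a,h}=\sum_{\alpha\le a}\frac{\gamma_{a,\alpha}}{\lin{x_\alpha}_h},
\]
where $\gamma_{a,\alpha}$ is symmetric in all $n$ variables and independent of
$h$. These coefficients commute with the operator, so the lemma applies to each
term of $Q_{c,n+1-c}$, with $\xi=x_\alpha$. It shifts the factors $Q_{a,h}$ with
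$a<c$ one position to the left. The terms with $\alpha<c$ vanish, and the term
$\alpha=c$ contributes
\[
\gamma_{c,c}\,\frac{\prod_{a<c}(x_a-x_c)}{\prod_{h\ge n+1-c}\lin{x_c}_h}
=\frac{\prod_{h\le n-c}\lin{x_c}_h}{\prod_{\beta\ge c}(x_c-\nu_\beta)} .
\]
This proves \eqref{eq:star}.

Now write $i^*=n+1-i$, and consider the involution
\[
\omega\colon\quad x_a\mapsto-\nu_{a^*},\qquad \nu_b\mapsto-x_{b^*},\qquad t_i\mapsto-t_{i^*}.
\]
By the two expressions in \eqref{eq:Q}, $\omega Q_{c,i}=Q_{c^*,i^*}$, so $\omega$
fixes $\Phi_{w_0}$. Also $\omega\pi_i^{a,b}\omega=\pi_{n-i}^{b^*,a^*}$. Hence
$\omega\Phi_w=\Phi_{w_n^*\cdots w_1^*}$. Applying $\omega$ to \eqref{eq:star}
interchanges its first two products and replaces $c$ by $c^*$. Since $c$ was
arbitrary, \eqref{eq:star} also holds for the state in which $c$ stands
\emph{first} and the other letters decrease. This is the desired identity.
\end{proof}

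\begin{Prop}\label{prop:stationary}
There is a nonzero $\kappa\in K$ such that $\Phi_w(0)=\kappa\,\psi_w$ for all $w$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:cyclic}, equation \eqref{eq:exchange} also holds for
$i=n$, with indices modulo $n$. Let $a<b$ be the letters of $w$ in positions $i$
and $i+1$. If $w_i=b$, then \eqref{eq:exchange} for $ws_i$ gives
$(D_i\Phi_w)(0)=r_{a,b}\Phi_{ws_i}(0)$. If $w_i=a$, then $\Phi_w$ is
$\lin{x_a}_{i+1}\lin{\nu_b}_i$ times a series symmetric in $t_i,t_{i+1}$, so
$(D_i\Phi_w)(0)=-r_{a,b}\Phi_w(0)$. Thus $\sum_{i=1}^n(D_i\Phi_w)(0)$ is the
flow into $w$ minus the flow out of $w$.

On the other hand, $(D_i\Phi_w)(0)$ is the coefficient of $t_{i+1}$ in $\Phi_w$
minus that of $t_i$, so the sum is zero. Hence $(\Phi_w(0))$ solves the balance
equations. It is nonzero because $\Phi_{w_0}(0)\ne0$.
\end{proof}

\begin{Cor}[\cite{AS,C}]\label{cor:product}
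We have $\psi_{HL}\,\psi_{\id}=\psi_{HL_0}\,\psi_{H_0L}$.
\end{Cor}

\begin{proof}
Write $\Phi_{w_0}=AA'$, where $A$ is the product of the first $n-m$ factors.
Then $A$ is symmetric in the last $m$ variables, and $A'$ is symmetric in the
first $n-m$. By \eqref{eq:exchange}, $\Phi_{HL}=\pi_H\pi_L(AA')$, where the
operator $\pi_H$ depends only on $H$ and involves only the first $n-m$
variables, and $\pi_L$ depends only on $L$ and involves only the last $m$.
Therefore $\Phi_{HL}=(\pi_HA)(\pi_LA')$. Setting $t=0$, we see that $\psi_{HL}$
is a function of $H$ times a function of $L$. Since $\psi_{H_0L_0}=\psi_{\id}$,
the result follows.
\end{proof}

\section{Inverse Grassmannian states and determinants}\label{sec:det}

\begin{Prop}\label{prop:shuffle}
If $w$ is an $a$-shuffle of shape $\lambda$, then
$\psi_w=\psi_{\id}\,\Sym_{g_n(\lambda)}/B_\lambda$.
\end{Prop}

\begin{proof}
The small letter $j$ lies in position $p_j=n-a+j-\lambda_j$. Define
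\begin{gather*}
G_{j,b}(u)=\frac{\prod_{\beta>j}(1-\nu_\beta u)}{\prod_{\alpha\le b}(1-x_\alpha u)},\qquad
M_w=\det\big((u^{a-m}G_{j,n-\lambda_j})[t_{p_j},\dots,t_n]\big)_{1\le j,m\le a},\\
T_w=\prod_{h<l}\lin{x_{w_h}}_l\prod_{h<l,\ w_l>a}\lin{\nu_{w_l}}_h .
\end{gather*}
We show by induction on $|\lambda|$ that
\begin{equation}\label{eq:shuffle}
\Phi_w=C\,T_wM_w/B_\lambda
\end{equation}
for a symmetric series $C$ that does not depend on $\lambda$.

\smallskip
\emph{The empty shape.} Let
$P_c(u)=\prod_{\alpha<c}(1-x_\alpha u)\prod_{\beta>c}(1-\nu_\beta u)$. For each
$i<n$, both $\Phi_{\id}$ and $\prod_cP_c(t_c)$ are
$\lin{x_i}_{i+1}\lin{\nu_{i+1}}_i$ times a series symmetric in $t_i,t_{i+1}$. So
their quotient is symmetric in all the variables. By
Proposition~\ref{prop:cyclic}, for $v=(a+1)\cdots n\,1\cdots a$ the quotient
$\Phi_v/\prod_iP_{v_i}(t_i)$ is symmetric as well.

Next, reverse the order of the rows, columns and variables of $M_v$.
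Lemma~\ref{lem:det} with $d_j=j$ gives $M_v=\prod_jG_{j,n}(t_{n-a+j})$.
Collecting the factors that involve each $t_i$, we find
\[
T_vM_v=\prod_{i=1}^n\frac{P_{v_i}(t_i)}{\lin{x_1}_i\cdots\lin{x_a}_i}.
\]
Hence $C:=\Phi_v/(T_vM_v)$ is symmetric, and $C(0)=\Phi_v(0)=\kappa\psi_{\id}$.

\smallskip
\emph{Adding a box.} Suppose that $w$ has a large letter $b=n-\lambda_j$ in
position $i$ and the small letter $j$ in position $i+1$. From the definition
of $T$,
\[
T_w=\lin{x_b}_{i+1}\,E,\qquad T_{ws_i}=\lin{x_j}_{i+1}\lin{\nu_b}_i\,E,
\]
where $E$ is symmetric in $t_i,t_{i+1}$. All rows of $M_w$ other than row $j$
are symmetric in $t_i,t_{i+1}$, and they are also rows of $M_{ws_i}$. As for row
$j$, equation \eqref{eq:leibniz} shows that for any series $f$,
\[
\lin{x_b}_{i+1}\,f[t_{i+1},\dots,t_n]
=\big((1-x_bu)f\big)[t_{i+1},\dots,t_n]+x_b\,f[t_{i+2},\dots,t_n].
\]
The operator $D_i$ kills the last term, and by \eqref{eq:newton} it sends the
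preceding term to $((1-x_bu)f)[t_i,\dots,t_n]$. Since
$(1-x_bu)G_{j,b}=G_{j,b-1}$, we obtain $D_i(\lin{x_b}_{i+1}M_w)=M_{ws_i}$.
Therefore
\[
\pi_i^{j,b}(T_wM_w)=T_{ws_i}M_{ws_i}/r_{j,b}.
\]
Adding the box multiplies $B_\lambda$ by $r_{j,b}$, so \eqref{eq:exchange} gives
\eqref{eq:shuffle} for $ws_i$.

\smallskip
Finally, set $t=0$ in \eqref{eq:shuffle}. Then $T_w$ becomes $1$. The $(j,m)$
entry of $M_w$ becomes the coefficient of $u^{n-p_j}$ in
$u^{a-m}G_{j,n-\lambda_j}$, namely
$h_{\lambda_j-j+m}(X_{n-\lambda_j}-Y_{n-j})$. The result now follows from
Propositions~\ref{prop:schubert} and~\ref{prop:stationary}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $k$ that
\begin{equation}\label{eq:final}
\frac{\psi_w}{\psi_{\id}}=\prod_{i=1}^k\frac{\Sym_{g_n(\lambda^i)}}{B_{\lambda^i}}
\qquad\text{and}\qquad
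\frac{\xyFact(w)}{\psi_{\id}}=\prod_{i=1}^k\frac{1}{B_{\lambda^i}} .
\end{equation}
The theorem is the quotient of these two identities. If $k=0$ then $w=\id$, and
we use Lemma~\ref{lem:xy}(1). If $k\ge1$, write $w=UHV$ as in
Lemma~\ref{lem:cut} and put $L=VU$. Then $w$, $w'$ and $w''$ are cyclic shifts
of $HL$, $H_0L$ and $HL_0$, respectively. By Corollary~\ref{cor:product} and
Lemma~\ref{lem:xy}(3), each left side in \eqref{eq:final} is the product of its
values at $w'$ and at $w''$. By Proposition~\ref{prop:shuffle} and
Lemma~\ref{lem:xy}(2), the value at $w'$ is the factor with $i=1$. By induction,
the value at $w''$ is the product of the other factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
At $y=0$ we have $\psi_{\id}=\prod_ix_i^{\binom{n-i}{2}}$ and
$B_\lambda=\x^\lambda$, so \eqref{eq:final} gives $\xyFact(w)=\x^\mu$. By
Proposition~\ref{prop:schubert}, $\Sym_{g_n(\lambda)}$ becomes
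$\det(h_{\lambda_j-j+m}(x_1,\dots,x_{n-\lambda_j}))$. The flagged Jacobi--Trudi
identity \cite{W} states that, for weakly increasing positive integers $d_j$,
the determinant $\det(h_{\lambda_j-j+m}(x_1,\dots,x_{d_j}))$ is the generating
function of semistandard tableaux of shape $\lambda$ with entries at most $d_j$
in row $j$. Take $d_j=n-\lambda_j$.
\end{proof}

\end{document}
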